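\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Heights of isotropic lines and arithmetic quotients\\ of the Bruhat-Tits tree of $\su(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

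\begin{document}

\maketitle

\begin{abstract}
Let $A$ be the ring of functions regular away from one closed point of a projective curve over a field $\F$ of characteristic different from $2$. Arenas-Carmona, Bravo, Loisel and Lucchini Arteche showed that the quotient of the Bruhat-Tits tree of $\su(3)$ by its group of $A$-points consists of a connected graph, finite if $\F$ is finite, together with one ray for each element of a Picard group. We give a short proof of their theorem by means of heights of isotropic lines. It computes no vertex stabilizer, and it quotes neither strong approximation for $\su(3)$ nor any result from reduction theory. The method also shows that the connected graph has finite diameter when $\F$ is infinite, a point that those authors left open.
\end{abstract}

\section{Introduction}\label{sec intro}

Fix a field $\F$, a smooth, projective, geometrically integral $\F$-curve $C$ and a closed point $P\in C$. Write $K$ for the function field of $C$, $K_P$ for its completion at $P$, and $A$ for the ring of functions with no pole other than $P$. Much of what is known about the group $\SL_2(A)$ comes from the following theorem of Serre.

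\begin{Thm}\cite[Ch.~II, Th.~9]{S}\label{thm serre}
The quotient by $\SL_2(A)$ of the Bruhat-Tits tree of $\SL_2(K_P)$ is obtained from a connected graph of finite diameter by attaching one ray for each element of $\pic(A)$. This connected graph is finite when $\F$ is finite.
\end{Thm}

Serre argues with vector bundles of rank $2$, and Mason \cite{M} later gave a treatment by matrix computations. For split groups of higher rank, the quotient was described by Soul\'e \cite{So} when $A=\F[t]$, and by Bravo and Loisel \cite{BL} for general $A$. Over a finite field one also has Harder's reduction theory \cite{H}, its geometric form due to Bux, K\"ohl and Witzel \cite{BKW}, and Lubotzky's structure theorem for lattices in groups of rank one \cite{L}. The introduction of \cite{ABS} contains a recent overview.

The analog of Theorem \ref{thm serre} for the quasi-split group $\su(3)$ is due to Arenas-Carmona, Bravo, Loisel and Lucchini Arteche \cite{ABLL}. Their proof has three parts. Following Mason, they compute the stabilizers of the vertices far along each rational ray, and they compare these groups to see that the image of the ray neither branches nor folds. They then count the rays with the help of the strong approximation theorem for $\su(3)$. Finally, for finite $\F$, they deduce from \cite[Prop.~13.6]{BKW}, which rests on Harder's theory, that the rest of the quotient is finite.

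The purpose of this article is to replace each part by a short direct argument. An isotropic line has a height at each vertex of the tree, and the product of the heights of two distinct lines is at least $1$. This inequality and the Riemann-Roch Theorem produce the rays (Lemmas \ref{lem separation} and \ref{lem horosphere}). An explicit isotropic vector takes the place of strong approximation (Proposition \ref{prop pic}). A descent on the height takes the place of reduction theory (Proposition \ref{prop descent}). Since the descent works over every ground field, we also obtain the analog of the finite diameter assertion in Theorem \ref{thm serre}. No result of \cite{ABLL} is used. We rely on the standard description of the tree, the Riemann-Roch Theorem, basic facts on Dedekind domains and, for finite $\F$, the finiteness of the class number.

Several of the underlying ideas are classical. Our height is a multiplicative form of the degree of a line subbundle. Isolating the cusps by such a function is Serre's strategy in \cite[Ch.~II, \S 2]{S}, and it is also central to \cite{H} and \cite{BKW}. Proposition \ref{prop pic} is contained in \cite[Prop.~7.1]{ABLL}, and its counterpart over imaginary quadratic fields is due to Zink \cite{Z} (see also \cite[\S 4.1]{St}). We keep their splitting argument for its injectivity half, in Lemma \ref{lem frame}. Finally, lowering the height of an isotropic vector by Diophantine approximation goes back to Cassels \cite{Ca}; see Pfister \cite{Pf} for small zeros of quadratic forms over function fields.

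\section{Context and main results}\label{sec context}

From now on $\mathrm{char}(\F)\neq 2$. Let $L$ be a quadratic extension of $K$ in which $\F$ is algebraically closed, let $z\mapsto\bar z$ be its nontrivial $K$-automorphism, and let $D\to C$ be the corresponding double cover. We suppose that a single point $Q\in D$ lies over $P$, with or without ramification. Thus conjugation extends to the completion $L_Q$. The integral closure $B$ of $A$ in $L$ is the ring of functions regular on $D\smallsetminus\{Q\}$.

We equip $L_Q^3$, whose standard basis is denoted $(e_{-1},e_0,e_1)$, with the hermitian form
\[h(v,w)=v_{-1}\bar w_1+v_0\bar w_0+v_1\bar w_{-1},\]
and we put $G=\su(h)$. Concretely, $G(A)$, $G(K)$ and $G(K_P)$ consist of the matrices preserving $h$ in $\SL_3(B)$, $\SL_3(L)$ and $\SL_3(L_Q)$ respectively. Let $X$ be the Bruhat-Tits tree of $G$ over $K_P$, and set $\overline X=G(A)\backslash X$. The sets of vertices and edges of a graph are written $v(\cdot)$ and $e(\cdot)$. The statement to be proved is \cite[Th.~2.1]{ABLL}:

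\begin{Thm}\label{thm main}
The graph $\overline X$ contains a connected subgraph $Y$ and a family of geodesic rays $\cf(\sigma)$, indexed by $\sigma\in\pic(B)$ and starting at vertices $v_\sigma$, such that
\begin{itemize}
\item $\displaystyle\overline X=Y\cup\bigsqcup_{\sigma\in\pic(B)}\cf(\sigma)$;
\item $v(Y)\cap v(\cf(\sigma))=\{v_\sigma\}$ and $e(Y)\cap e(\cf(\sigma))=\emptyset$ for every $\sigma$.
\end{itemize}
When $\F$ is finite, so is $Y$.
\end{Thm}

Call \emph{cusp ray} a ray all of whose non-initial vertices have valency two in $\overline X$. For infinite $\F$, two questions are left open in \cite{ABLL}, after Theorem 2.1 and at the end of \S 5: whether $Y$ can have infinite diameter, and whether it can contain further, ``irrational'', cusp rays. A few additional lines answer both.

\begin{Thm}\label{thm diameter}
For every $\F$, the graph $Y$ constructed in the proof of Theorem \ref{thm main} has finite diameter. In particular, every cusp ray of $\overline X$ eventually coincides with one of the $\cf(\sigma)$.
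\end{Thm}

\section{Notations and preliminaries}

\subsection{Conventions on ideals and absolute values}

By an \emph{ideal} we mean a nonzero fractional $B$-ideal. For a closed point $\q\in D$, let $\nu_\q$ be the normalized valuation and $\deg\q$ the degree over $\F$. For $z\in L_Q$ and for an ideal $\af$, put
\[\rho=2^{\deg Q},\qquad |z|=\rho^{-\nu_Q(z)},\qquad |\af|=\prod_{\q\neq Q}2^{\nu_\q(\af)\deg\q}.\]
Both absolute values are multiplicative and invariant under conjugation. The first is ultrametric and trivial on $\F^\times$, and the second reverses inclusions. The product formula reads $|zB|=|z|$ for $z\in L^\times$. In particular,
\begin{equation}\label{eq product}
|z|\geq|\af|\qquad\text{for every nonzero }z\in\af.
\end{equation}
We call $z\in L_Q$ \emph{skew} if $\bar z=-z$.

\subsection{The tree and the unipotent subgroup}\label{sec tree}

The upper unitriangular matrices in $G(K_P)$ form the group $U$ of all
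\[\uu(a,s)=\begin{pmatrix}1&-\bar a&s-\frac12a\bar a\\0&1&a\\0&0&1\end{pmatrix},\qquad a,s\in L_Q,\quad s\text{ skew}.\]
Multiplying matrices, we find
\begin{equation}\label{eq law}
\uu(a_0,s_0)^{-1}\,\uu(a,s)=\uu(a-a_0,\,s-s_1),\qquad\text{where }s_1=s_0+\tfrac12(a_0\bar a-\bar a_0a).
\end{equation}
All that matters about $s_1$ is that it is skew and does not depend on $s$.

The group $G(K_P)$ acts on $X$ without inversions, and $X$ is locally finite if $\F$ is finite. We need two more standard facts.
\begin{itemize}
\item \emph{The model by norms} (\cite[\S 2]{BT87}, see also \cite[2.10]{T}). Each vertex $x$ is identified with an ultrametric norm $\|\cdot\|_x$ on $L_Q^3$, and $\|gv\|_{gx}=\|v\|_x$ for $g\in G(K_P)$. The consecutive vertices $\lambda_n$, $n\in\Z$, of the apartment of the diagonal torus are the norms
\[\|v\|_{\lambda_n}=\max\big\{\rho^{-n/2}|v_{-1}|,\ |v_0|,\ \rho^{n/2}|v_1|\big\}.\]
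\item \emph{The Iwasawa decomposition} (\cite[\S 7.3]{BT72}). The $U$-translates of this apartment cover $X$. That is, every edge joins $u\lambda_n$ to $u\lambda_{n+1}$ for some $u\in U$ and $n\in\Z$.
\end{itemize}
The inequality
\begin{equation}\label{eq CS}
|h(v,w)|\leq\|v\|_x\,\|w\|_x
\end{equation}
is evident for $x=\lambda_n$, so it holds at every vertex $x$. Moreover,
\begin{equation}\label{eq fix}
\uu(a,s)\lambda_n=\lambda_n\qquad\text{whenever}\qquad |a|^2\leq\rho^n\ \text{ and }\ |s|\leq\rho^n,
\end{equation}
because then neither $\uu(a,s)$ nor its inverse $\uu(-a,-s)$ increases the $\lambda_n$-norm of any $e_i$.

\subsection{Riemann-Roch and approximation}

Let $g_D$ be the genus of $D$. We use the Riemann-Roch Theorem in the following form \cite[Ths.~1.5.4 and 1.5.17]{Sti}. If $E$ is a divisor on $D$ of degree at least $2g_D-1$ and $(z_\q)_{\q\in D}$ is a family of elements of $L$, almost all zero, then some $y\in L$ satisfies $\nu_\q(z_\q-y)\geq-\nu_\q(E)$ for all $\q$. We fix the constant $c=2^{2g_D}\rho>1$.

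\begin{Lem}\label{lem approx}
Let $\af$ be an ideal and let $z\in L_Q$.
\begin{enumerate}
\item There is $y\in\af$ with $|z-y|\leq c|\af|$.
\item For $0<\varepsilon\leq1$, there are $k\in A$ and $y\in\af$ with $0<|k|\leq T(\varepsilon)$ and $|kz-y|\leq\varepsilon|\af|$, where $T(\varepsilon)\geq 1$ is independent of $\af$ and $z$.
\end{enumerate}
In both statements, if $\bar\af=\af$ and $z$ is skew, then $y$ can be chosen skew.
\end{Lem}

\begin{proof}
For 1, we may assume $z\in L$ by density. Let $n$ be the largest integer with $\rho^n\leq c|\af|$. Then $\rho^n>2^{2g_D}|\af|$, so the divisor $E=nQ-\sum_{\q\neq Q}\nu_\q(\af)\,\q$ has degree greater than $2g_D$. Apply Riemann-Roch to the family equal to $z$ at $Q$ and to $0$ elsewhere.

Statement 2 is Dirichlet's argument. Let $\Omega(r)=\{w\in L_Q:|w|\leq r\}$. By 1, the $\F$-vector space $W=L_Q/(\af+\Omega(\varepsilon|\af|))$ is a quotient of $\Omega(c|\af|)/\Omega(\varepsilon|\af|)$. Its dimension is thus at most $d=(1+\log_\rho(c/\varepsilon))\deg Q$. Fix a finite-dimensional subspace of $A$ of dimension greater than $d$, and let $T(\varepsilon)$ be the maximum of $|\cdot|$ on it. The linear map $k\mapsto kz$ from this subspace to $W$ has a nonzero kernel, which gives $k$ and $y$.

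For the last assertion, replace $y$ by $\frac12(y-\bar y)$.
\end{proof}

\section{Isotropic lines and the Picard group}\label{sec pic}

Put $\Lambda=B^3$, so that $G(A)=\{g\in G(K):g\Lambda\subseteq\Lambda\}$. For a nonzero $v\in L^3$, let $J(v)$ be the ideal generated by its coordinates. Equivalently, it is the smallest ideal $J$ with $v\in J\Lambda$. It is invariant under $G(A)$, and $h(v,w)\in J(v)\overline{J(w)}$.

An \emph{isotropic line} is a line $\ell=Lv\subset L^3$ with $h(v,v)=0$. Its \emph{class} $\cl(\ell)\in\pic(B)$ is the class of the $B$-module $\ell\cap\Lambda=J(v)^{-1}v$.

\begin{Lem}\label{lem frame}
Let $v\in L^3$ be a nonzero isotropic vector and put $I=J(v)^{-1}$. There is a matrix $g\in G(K)$ with columns $v,z,w$ such that
\begin{equation}\label{eq frame}
\Lambda=Iv\oplus\bar II^{-1}z\oplus\bar I^{-1}w.
\end{equation}
\end{Lem}

\begin{proof}
Since $h(v,\bar I\Lambda)=IJ(v)=B$, some $w\in\bar I\Lambda$ has $h(v,w)=1$. As $h(w,w)\in I\bar I$ and $Iv\subseteq\Lambda$, we may subtract $\frac12h(w,w)v$ from $w$ and so assume that $w$ is isotropic. Let $z$ be the vector orthogonal to $v$ and $w$ with $\det(v,z,w)=1$. Comparing the Gram determinants of $(v,z,w)$ and of the standard basis gives $h(z,z)=1$. Hence $g=(v,z,w)$ lies in $G(K)$.

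The coordinates of any $y\in\Lambda$ along $v$ and $w$ are $h(y,w)\in I$ and $h(y,v)\in\bar I^{-1}$. Since $Iv$ and $\bar I^{-1}w$ lie in $\Lambda$, it follows that $\Lambda=Iv\oplus I'z\oplus\bar I^{-1}w$ for some ideal $I'$. Taking third exterior powers, we get $II'\bar I^{-1}=B$.
\end{proof}

\begin{Prop}\label{prop pic}
The map $\cl$ induces a bijection from the set of $G(A)$-orbits of isotropic lines onto $\pic(B)$.
\end{Prop}

\begin{proof}
Two isotropic lines of the same class have generators $v$ and $v'$ with $J(v)=J(v')$. If $g$ and $g'$ are the matrices given by Lemma \ref{lem frame}, then $g'g^{-1}$ preserves $\Lambda$ and sends $v$ to $v'$. This proves injectivity.

Every ideal class contains an ideal $J\supseteq B$, so for surjectivity it suffices to write such a $J$ as $J(v)$ with $v$ isotropic. As $B$ is a Dedekind domain, $J=B+B\xi$ for some $\xi$. Adding an element of $B$ to $\xi$, we may assume $\xi\neq\bar\xi$. Then $\xi-\bar\xi$ has finitely many zeros in $D\smallsetminus\{Q\}$. Choose $a\in A$ such that $\xi+\bar\xi+2a$ vanishes at none of them. This is possible by the Chinese Remainder Theorem: modulo each prime $\p$ of $A$ below one of these zeros, take $a\equiv1$ if $\xi+\bar\xi$ vanishes at $\p$, and $a\equiv0$ otherwise.

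Put $f=\xi+a$. The functions $f$ and $\bar f$ have no common zero in $D\smallsetminus\{Q\}$, because their sum and their difference have none. So $\alpha f+\beta\bar f=1$ for some $\alpha,\beta\in B$. Adding this equation to its conjugate, we see that $b=-\frac12(\bar\alpha+\beta)\in B$ satisfies $b\bar f+1+f\bar b=0$. Thus
\[v=(b,1,f)\]
is isotropic, and $J(v)=B+Bf=J$.
\end{proof}

\section{Heights and cusps}\label{sec heights}

\begin{Def}
The \emph{height} of an isotropic line $\ell=Lv$ at a vertex $x$ of $X$ is
\[H_x(\ell)=\frac{\|v\|_x}{|J(v)|}.\]
\end{Def}

By the product formula, this number does not depend on the generator $v$. It is an integral power of $\sqrt2$, and $H_{\gamma x}(\gamma\ell)=H_x(\ell)$ for $\gamma\in G(A)$.

\begin{Lem}\label{lem separation}
Distinct isotropic lines $\ell$ and $\ell'$ satisfy $H_x(\ell)H_x(\ell')\geq1$ at every vertex $x$.
\end{Lem}

\begin{proof}
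Let $v$ and $v'$ be generators. A nondegenerate hermitian space of dimension $3$ has no totally isotropic plane, so $h(v,v')$ is a nonzero element of $J(v)\overline{J(v')}$. By \eqref{eq product} and \eqref{eq CS},
\[|J(v)|\,|J(v')|\leq|h(v,v')|\leq\|v\|_x\,\|v'\|_x.\qedhere\]
\end{proof}

\paragraph*{Adapted coordinates.}
Given an isotropic line $\ell$, apply Lemma \ref{lem frame} to one of its generators. To work in \emph{coordinates adapted to $\ell$} means to write vectors and matrices in the basis $(v,z,w)$, and to write $\lambda_n$ for $g\lambda_n$. Since $g\in G(K)$, everything in \S\ref{sec tree} remains valid. The ideals $J(\cdot)$ are still taken with respect to $\Lambda$.

In these coordinates $\ell=Le_{-1}$ and $J(e_{-1})=I^{-1}$. Put $\af=\bar I^2I^{-1}$, so that $|\af|=|I|$ and $\af\bar\af=I\bar I$. Then \eqref{eq frame} becomes
\begin{equation}\label{eq lattice}
\bar I\Lambda=\af\bar\af\,e_{-1}\oplus\af\,e_0\oplus B\,e_1.
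\end{equation}
Since $U$ fixes $e_{-1}$, we also have
\begin{equation}\label{eq height}
H_{u\lambda_n}(\ell)=\rho^{-n/2}|\af|\qquad\text{for all }u\in U,\ n\in\Z.
\end{equation}

\begin{Lem}\label{lem horosphere}
In coordinates adapted to $\ell$, for every $u\in U$ there is $\gamma\in G(A)$ such that $u\lambda_n=\gamma\lambda_n$ for all $n$ with $\rho^{-n/2}|\af|\leq1/c$.
\end{Lem}

\begin{proof}
Write $u=\uu(a_0,s_0)$. By Lemma \ref{lem approx}.1, there is $a\in\af$ with $|a-a_0|\leq c|\af|$. With $s_1$ as in \eqref{eq law}, the same lemma gives a skew $s\in\af\bar\af$ with $|s-s_1|\leq c|\af|^2$. The matrix $\gamma=\uu(a,s)$ maps the lattice \eqref{eq lattice} into itself, so it belongs to $G(A)$. By \eqref{eq law} and \eqref{eq fix}, the element $u^{-1}\gamma$ fixes $\lambda_n$ as soon as $\rho^n\geq c^2|\af|^2$.
\end{proof}

These two lemmas will give the rays. To control the rest of $\overline X$, we repeat the last proof, now allowing $a$ and $s$ to have bounded denominators.

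\begin{Prop}\label{prop descent}
There is a constant $M\geq1$ such that, at every vertex $x$ of $X$, some isotropic line has height at most $M$.
\end{Prop}

\begin{proof}
Put $T_0=T(\frac12)$, $\eta=(2T_0)^{-1/2}$ and $M=T_0^{1/2}\,T(\eta)$. Let $\ell$ be an isotropic line with $H:=H_x(\ell)>M$. It suffices to find one of smaller height at $x$, since only finitely many powers of $\sqrt2$ lie between $M$ and $H$. In coordinates adapted to $\ell$, write $x=u\lambda_n$ with $u=\uu(a_0,s_0)$. Thus $H=\rho^{-n/2}|\af|$.

Lemma \ref{lem approx}.2 gives $t\in A$ and $y\in\af$ with
\[0<|t|\leq T(\eta),\qquad|ta_0-y|\leq\eta|\af|.\]
Put $a=y/t$ and let $s_1$ be as in \eqref{eq law}. Applied to the skew element $t^2s_1$, the same lemma gives $k\in A$ and a skew $y'\in\af\bar\af$ with
\[0<|k|\leq T_0,\qquad|kt^2s_1-y'|\leq\tfrac12|\af|^2.\]
Put $m=kt^2$ and $s=y'/m$. Our choices ensure that
\begin{equation}\label{eq bounds}
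|m|\leq M^2,\qquad|m|\,|a-a_0|^2\leq\tfrac12|\af|^2,\qquad|m|\,|s-s_1|\leq\tfrac12|\af|^2.
\end{equation}
Now consider the nonzero isotropic vector
\[v'=m\,\uu(a,s)e_1=\big(y'-\tfrac12ky\bar y,\ kty,\ m\big).\]
It lies in $\bar I\Lambda$ by \eqref{eq lattice}, so $|J(v')|\geq|\af|$. On the other hand, \eqref{eq law} gives
\[u^{-1}v'=m\,\big(s-s_1-\tfrac12(a-a_0)\overline{(a-a_0)},\ a-a_0,\ 1\big).\]
By \eqref{eq bounds}, the three coordinates of $u^{-1}v'$ have absolute values at most $\frac12|\af|^2$, $M|\af|$ and $M^2$. Therefore
\[H_x(Lv')\leq\frac{\|u^{-1}v'\|_{\lambda_n}}{|\af|}\leq\max\Big\{\frac H2,\ M,\ \frac{M^2}H\Big\}<H.\qedhere\]
\end{proof}

\section{Proof of the main result}\label{sec proof}

We denote by $\bar x$ the image in $\overline X$ of a vertex $x$ of $X$.

\begin{proof}[Proof of Theorem \ref{thm main}]
For each $\sigma\in\pic(B)$, use Proposition \ref{prop pic} to choose an isotropic line $\ell_\sigma$ of class $\sigma$. Fix coordinates adapted to it, and denote the corresponding vertices $\lambda_n$ by $\lambda^\sigma_n$. By \eqref{eq height}, there is an integer $n_\sigma$ such that $\ell_\sigma$ has height at most $1/c$ at $\lambda^\sigma_n$ exactly when $n\geq n_\sigma$. Let $\cf(\sigma)$ be the image in $\overline X$ of the ray $(\lambda^\sigma_n)_{n\geq n_\sigma}$, and let $v_\sigma$ be the image of $\lambda^\sigma_{n_\sigma}$.

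\medskip
\emph{The $\cf(\sigma)$ are pairwise disjoint rays.} Suppose that $\gamma\lambda^\sigma_n=\lambda^{\sigma'}_{n'}$ with $\gamma\in G(A)$, $n\geq n_\sigma$ and $n'\geq n_{\sigma'}$. At this vertex both $\gamma\ell_\sigma$ and $\ell_{\sigma'}$ have height less than $1$, so they are equal by Lemma \ref{lem separation}. Comparing their classes gives $\sigma=\sigma'$, and comparing their heights then gives $n=n'$.

\medskip
\emph{They are cusp rays.} Let $n>n_\sigma$. In the coordinates adapted to $\ell_\sigma$, any edge of $X$ at $\lambda^\sigma_n$ joins $u\lambda^\sigma_j$ to $u\lambda^\sigma_{j+1}$ for some $u\in U$ and $j\in\Z$. By \eqref{eq height} we have $j\in\{n-1,n\}$, so $j\geq n_\sigma$. By Lemma \ref{lem horosphere}, this edge is $G(A)$-equivalent to the one joining $\lambda^\sigma_j$ to $\lambda^\sigma_{j+1}$. Hence every edge of $\overline X$ at a non-initial vertex of $\cf(\sigma)$ belongs to $\cf(\sigma)$.

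Consequently, deleting from $\overline X$ the edges and the non-initial vertices of all the $\cf(\sigma)$ leaves a subgraph $Y$, and the two listed properties hold. Each $\cf(\sigma)$ meets the rest of $\overline X$ only at $v_\sigma$, so it is geodesic. For the same reason, a shortest path in the connected graph $\overline X$ between two vertices of $Y$ stays in $Y$. Thus $Y$ is connected, and its distance is the restriction of the distance $\mathrm{dist}$ of $\overline X$.

\medskip
\emph{Every vertex of $Y$ is close to some $v_\sigma$.} Let $x$ be a vertex of $X$, and let $\ell$ be an isotropic line of class $\sigma$. By Proposition \ref{prop pic}, we may translate both by an element of $G(A)$ so that $\ell=\ell_\sigma$. Write $x=u\lambda^\sigma_n$ with $u\in U$. If $H_x(\ell)\leq1/c$, then $n\geq n_\sigma$, and $\bar x\in\cf(\sigma)$ by Lemma \ref{lem horosphere}. Otherwise $n<n_\sigma$, and the same lemma shows that the path $u\lambda^\sigma_n,\dots,u\lambda^\sigma_{n_\sigma}$ ends at a lift of $v_\sigma$. Each step of this path divides the height of $\ell$ by $\rho^{1/2}$, and this height exceeds $1/c$ until the last step. Hence
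\begin{equation}\label{eq dist}
\mathrm{dist}(\bar x,v_\sigma)\leq1+2\log_\rho\big(cH_x(\ell)\big)\qquad\text{whenever }\cl(\ell)=\sigma\text{ and }H_x(\ell)>1/c.
\end{equation}
Taking for $\ell$ the line given by Proposition \ref{prop descent}, we conclude that every vertex of $Y$ is within distance $1+2\log_\rho(cM)$ of some $v_\sigma$.

If $\F$ is finite, then $\overline X$ is locally finite and $\pic(B)$ is finite, so $Y$ is finite.
\end{proof}

\section{An application: infinite ground fields}\label{sec infinite}

When $\F$ is infinite, $\pic(B)$ may be infinite too, and we must still compare the various $v_\sigma$. For this we bound the vector $(b,1,f)$ from the proof of Proposition \ref{prop pic}. We work in the standard coordinates.

\begin{proof}[Proof of Theorem \ref{thm diameter}]
For the first assertion we may assume that $\F$ is infinite. Every vertex of $Y$ is at bounded distance from some $v_\sigma$. So it is enough to bound $\mathrm{dist}(v_\sigma,v_{[B]})$ independently of $\sigma$, where $[B]=\cl(Le_{-1})$ is the trivial class.

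Let $J_0$ be an ideal of class $\sigma^{-1}$, and pick $z\in L_Q$ with $c|J_0|<|z|\leq\rho c|J_0|$. Lemma \ref{lem approx}.1 gives $y\in J_0$ with $|y|=|z|$. Then $J=y^{-1}J_0$ contains $B$, and $|J|\geq1/(\rho c)$.

Fix $\theta\in B\smallsetminus K$, independently of $\sigma$, and put $c'=\max\{c,|\theta|\}$. In the proof of Proposition \ref{prop pic}, we may change $\xi$ by any element of $B$. Using Lemma \ref{lem approx}.1, and adding $\theta$ if necessary, we arrange that $|\xi|\leq c'$ and $\xi\neq\bar\xi$. We may also take $a\in\F$, since each zero of $\xi-\bar\xi$ rules out at most one constant. We obtain an isotropic vector $v=(b,1,f)$ with $J(v)=J$ and $0<|f|\leq c'$. In particular $\cl(Lv)=\sigma$.

The vector $f^{-1}v$ is isotropic with last coordinate $1$, so it equals $ue_1$ for some $u\in U$. At the vertex $x=u\lambda_0$ we have, using \eqref{eq product},
\[H_x(Le_{-1})=1\qquad\text{and}\qquad1\leq H_x(Lv)=\frac{|f|}{|J|}\leq\rho cc'.\]
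By \eqref{eq dist}, the distances from $\bar x$ to $v_{[B]}$ and to $v_\sigma$ are bounded independently of $\sigma$. Hence $Y$ has finite diameter.

Finally, a cusp ray is geodesic, so only finitely many of its vertices lie in $Y$. It therefore ends up in a single $\cf(\sigma)$.
\end{proof}

\begin{thebibliography}{ABLL}

\bibitem[ABLL]{ABLL} L.~Arenas-Carmona, C.~Bravo, B.~Loisel, G.~Lucchini Arteche, \emph{Quotients of the Bruhat-Tits tree by arithmetic subgroups of special unitary groups}, arXiv:2107.00589 (2021).

\bibitem[ABS]{ABS} L.~Arenas-Carmona, C.~Bravo, I.~Saavedra, \emph{A quotient of the Bruhat-Tits building classifying maximal matrix orders over curves}, arXiv:2610.15147 (2026).

\bibitem[BL]{BL} C.~Bravo, B.~Loisel, \emph{Arithmetic subgroups of Chevalley group schemes over function fields I: quotients of the Bruhat-Tits building by $\{P\}$-arithmetic subgroups}, arXiv:2207.06546 (2022).

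\bibitem[BT72]{BT72} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I. Donn\'ees radicielles valu\'ees}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem[BT87]{BT87} F.~Bruhat, J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local, II. Groupes unitaires}, Bull. Soc. Math. France 115 (1987), 141--195.

\bibitem[BKW]{BKW} K.-U.~Bux, R.~K\"ohl, S.~Witzel, \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem}, Ann. of Math. 177 (2013), 311--366.

\bibitem[Ca]{Ca} J.~W.~S.~Cassels, \emph{Bounds for the least solutions of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. 51 (1955), 262--264.

\bibitem[H]{H} G.~Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969), 33--54.

\bibitem[L]{L} A.~Lubotzky, \emph{Lattices in rank one Lie groups over local fields}, Geom. Funct. Anal. 1 (1991), 405--431.

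\bibitem[M]{M} A.~W.~Mason, \emph{Serre's generalization of Nagao's theorem: an elementary approach}, Trans. Amer. Math. Soc. 353 (2001), 749--767.

\bibitem[Pf]{Pf} A.~Pfister, \emph{Small zeros of quadratic forms over algebraic function fields}, Acta Arith. 79 (1997), 221--238.

\bibitem[Se]{S} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[So]{So} C.~Soul\'e, \emph{Chevalley groups over polynomial rings}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36 (1979), 359--367.

\bibitem[Sti]{Sti} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. 254, Springer, 2009.

\bibitem[Sto]{St} M.~Stover, \emph{Cusps of Picard modular surfaces}, arXiv:1005.1980 (2010).

\bibitem[T]{T} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29--69.

\bibitem[Z]{Z} T.~Zink, \emph{\"Uber die Anzahl der Spitzen einiger arithmetischer Untergruppen unit\"arer Gruppen}, Math. Nachr. 89 (1979), 315--320.

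\end{thebibliography}

\end{document}
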